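\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmbeyond}{Theorem \ref{beyond}}
\newtheorem*{thmcomplete}{Theorem \ref{complete}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oo}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\pr}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cliff}{\mathrm{Cliff}}
\newcommand{\picard}{\mathrm{Pic}}
\newcommand{\codim}{\mathrm{codim}\,}

\title{Linear stability and dual span bundles:\\ the exact range under the Clifford bound}
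\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare linear stability of a base point free $g^r_d$ on a smooth complex curve $C$ of genus $g\geq 2$ with slope stability of its dual span bundle. Mistretta and Stoppino conjectured that the two agree whenever $d-2r\leq \cliff(C)$. On every curve we determine all the pairs $(d,r)$ for which this is true. It is true for $d-r<2g$ and false for $d-r>2g+1$, and we settle the two intermediate values. We also prove the equivalence beyond the Clifford bound, in a range which is asymptotically optimal for fixed $r$. The examples showing optimality disprove the gonality version of the conjecture even for complete series.
\end{abstract}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq2$, and let $(L,V)$ be a base point free $g^r_d$ on $C$. Its \emph{dual span bundle} (DSB) is the bundle $M_{V,L}$, of rank $r$ and degree $-d$, defined by
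$$0\longrightarrow M_{V,L}\longrightarrow V\otimes\oo_C\longrightarrow L\longrightarrow 0 .$$
We write $M_L$ if $V=H^0(L)$. We are concerned with two conditions:
\begin{itemize}
\item[-] slope (semi)stability of $M_{V,L}$;
\item[-] linear (semi)stability of $(L,V)$, in the sense of Mumford \cite{Mum} (Definition \ref{ls}).
\end{itemize}
The first implies the second. Mistretta and Stoppino \cite[Theorem 1.1]{MS} studied the converse under the hypothesis
\begin{equation}\label{cliffbound}
d-2r\leq \cliff(C).
\end{equation}
Writing $\codim V$ for the codimension in $H^0(L)$, their theorem asserts the converse in four cases: $V=H^0(L)$; $d\leq 2g-\cliff(C)+1$; $\codim V<h^1(L)+g/(r-1)$; and $\codim V\leq (d-2g)/2$. They conjectured that (\ref{cliffbound}) alone is sufficient \cite[Conjecture 6.1]{MS}, and even that $d\leq\gamma r$ is sufficient, where $\gamma$ is the gonality \cite[Conjecture 8.6]{MS}.

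Since then the equivalence has been proved for complete series on general and on hyperelliptic curves by Castorena and Torres-L\'opez \cite{CT}, and for $d-r\leq g$ on general curves by Luna \cite{Luna}. Castorena, Mistretta and Torres-L\'opez \cite{CMT} found complete $g^2_{15}$'s on plane septics for which it fails; these lie outside the range of both conjectures. For analogues in higher rank see \cite{CHL}, \cite{CH} and \cite{BO}.

\medskip

Our main result decides the question for every curve and every $(d,r)$ satisfying (\ref{cliffbound}).

\begin{theorem}\label{main}
Let $d,r$ be positive integers with $d-2r\leq\cliff(C)$. Linear stability is equivalent to stability of the DSB for all base point free $g^r_d$'s on $C$ if and only if one of the following holds:
\begin{enumerate}
\item $d-r<2g$;
\item $d-r=2g$ and $d-2r\leq 3$;
\item $(d,r)=(4g+1,2g)$;
\item $C$ is hyperelliptic and $d=2r$.
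\end{enumerate}
The same statement holds for semistability, with the last case replaced by
\begin{enumerate}
\item[4$'$.] $(d,r)=(4g+2,2g+1)$.
\end{enumerate}
\end{theorem}

Case 1 reads $\codim V<g+h^1(L)$. For $r\geq2$ it contains the first three cases of \cite[Theorem 1.1]{MS}, and it includes every special $L$. The ``only if'' part shows that both conjectures above fail on every curve. It also shows that the fourth case of \cite[Theorem 1.1]{MS} needs the additional hypothesis $\codim V\leq g$. That hypothesis is present in \cite[Lemma 2.2]{Mis}, from which the fourth case is deduced; see Example \ref{first}.

When $d-r<2g$, the bound (\ref{cliffbound}) can be relaxed.

\begin{thmbeyond}
Let $(L,V)$ be a base point free $g^r_d$ with $d-r<2g$ and
$$\frac{r-1}{r}\,(d-2r)<\cliff(C)+\min\{\cliff(C),\ 2r-2,\ 2(2g-d+r)\}.$$
Then $(L,V)$ is linearly (semi)stable if and only if $M_{V,L}$ is (semi)stable.
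\end{thmbeyond}

This is new for complete series too. For these it allows $d-2r\leq 2\,\cliff(C)$ if $\cliff(C)\leq 2r-2$, and $d<\frac r{r-1}\cliff(C)+4r$ otherwise. The coefficient $\frac r{r-1}$ cannot be increased:

\begin{thmcomplete}
Let $r\geq2$ and $\varepsilon>0$. There are curves $C$ of arbitrarily large Clifford index carrying a complete, base point free, linearly stable $g^r_d$ such that $M_L$ is not semistable and
$d<\left(\frac r{r-1}+\varepsilon\right)\cliff(C)$.
\end{thmcomplete}

For $r\geq 3$ and small $\varepsilon$ these series satisfy $d<\gamma r$, so \cite[Conjecture 8.6]{MS} is false for complete series as well. We also extend the results of \cite{CT} and \cite{Luna} on general curves to the range $d-r\leq g+\min\{r,g/2\}$ (Proposition \ref{general}).

\medskip

As in \cite{MS}, we start from Butler's diagram \cite{But}. In Section \ref{prelim} we cut the bundle appearing in it down to a bundle $F$ of rank two. In Section \ref{pairs} we bound $h^1(F)$ by applying a lemma of Paranjape and Ramanan \cite{PR} both to $F$ and to its Serre dual. The use of that lemma follows Lange and Newstead \cite[Theorem 5.2]{LN}. The positive results are deduced in Section \ref{positive}. In Section \ref{negative} we reverse the process, and obtain linearly stable series from quotients of suitable rank two bundles. A bundle of rank two surjecting onto $L$ is also behind the example of \cite{CMT}. Section \ref{completesec} treats complete series.

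\subsubsection*{Notation}
We write $\omega=\omega_C$ and $c=\cliff(C)$. For $g\geq4$, this is the minimum of $\deg A-2(h^0(A)-1)$ over the line bundles with $h^0(A),h^1(A)\geq2$. For $g\leq3$ it is $0$ or $1$, according as $C$ is hyperelliptic or not. We have $0\leq 2c\leq g-1$, and $c=0$ exactly for hyperelliptic curves. All $g^r_d$'s are base point free, and we set
$$\mu=d/r,\qquad \delta=d-r,\qquad t=d-2r .$$
Statements in \cite{MS} are numbered as in the arXiv version.

\section{Preliminary results on stability}\label{prelim}

For a subspace $U\subset V$, let $L_U\subset L$ be the subsheaf generated by $U$, and let $M_U\subset M_{V,L}$ be the kernel of $U\otimes\oo_C\to L$.

\begin{definition}\label{ls}
The series $(L,V)$ is \emph{linearly stable} (resp.\ \emph{semistable}) if $\deg L_U>\mu(\dim U-1)$ (resp.\ $\geq$) for every $U\subsetneq V$ with $\dim U\geq2$.
\end{definition}

Equivalently, each such $M_U$ has slope $<-\mu$ (resp.\ $\leq-\mu$).

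\begin{lemma}\label{line}
Let $A$ be a line bundle with $h^0(A)\geq a+1\geq2$. Then
$$\deg A-2a\geq\min\{c,\ g-1-a\}.$$
If $h^1(A)\geq2$, then $\deg A-2a\geq c$ and $a\leq g-2-c$.
\end{lemma}

\begin{proof}
If $h^1(A)\leq1$, Riemann--Roch gives $\deg A\geq a+g-1$. Otherwise
$c\leq\deg A-2(h^0(A)-1)=g+1-h^0(A)-h^1(A)$.
\end{proof}

\begin{lemma}[cf.\ \cite{PR}]\label{PR}
Let $G$ be a bundle of rank two, and let $W\subset H^0(G)$ have dimension $k+2\geq3$. Suppose that no line subbundle contains two independent sections of $W$. Then $h^0(\det G)\geq 2k+1$, and
$$\deg G-2k\ \geq\ \min\{c+2k,\ g-1\}\ \geq\ c+\min\{c,2k\}.$$
\end{lemma}

\begin{proof}
The kernel of $\bigwedge^2W\to H^0(\det G)$ meets the cone of decomposable vectors, which has dimension $2k+1$, only at the origin. So its codimension is at least $2k+1$. Now apply Lemma \ref{line} with $a=2k$.
\end{proof}

Let $F$ be a bundle of rank two and degree $e$ with $h^0(F^*)=0$, generated by a subspace $W\subset H^0(F)$ of dimension $s+2\geq 3$. Given an exact sequence of bundles
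\begin{equation}\label{AP}
0\longrightarrow A\longrightarrow F\longrightarrow P\longrightarrow 0
\end{equation}
with $A$ and $P$ of rank one, we let $a+1=\dim (W\cap H^0(A))$, and we let $p+1$ be the dimension of the image of $W$ in $H^0(P)$. Then $a+p=s$. Moreover $p\geq1$, since this image generates $P$ and $P\not\cong\oo_C$.

\begin{definition}
We call $(F,W)$ an \emph{admissible pair of type $(e,s)$} if every sequence (\ref{AP}) with $a\geq1$ satisfies $\deg A/a>e/s$, or equivalently $\deg P/p<e/s$.
\end{definition}

\begin{proposition}\label{reduction}
Suppose that $(L,V)$ is linearly stable (resp.\ semistable) and that $M_{V,L}$ is not stable (resp.\ not semistable). Then there is an admissible pair $(F,W)$ of type $(e,s)$ with
$$1\leq s\leq r-1,\qquad e/s\leq\mu\quad(\text{resp. }e/s<\mu).$$
If $s=r-1$, there is moreover a map $F\to L$ which identifies $W$ with $V$.
\end{proposition}

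\begin{proof}
Choose a stable subbundle $S\subset M_{V,L}$ of rank $s<r$ and degree $-e$, with $e/s\leq\mu$ (resp.\ $<$). Note that $h^0(S)=0$. Define $W_0\subset V$ by letting $W_0^*$ be the image of $V^*\to H^0(S^*)$. Then $W_0^*$ generates $S^*$, and $S$ is a subbundle of $W_0\otimes\oo_C$; in particular $\dim W_0>s$.

If $\dim W_0=s+1$, then $(W_0\otimes\oo_C)/S$ is a line bundle of degree $e$ with a non-zero map to $L$. It is therefore $L_{W_0}$, and this contradicts linear (semi)stability. So $\dim W_0\geq s+2$.

Since $C$ is a curve, a general subspace $W^*\subset W_0^*$ of dimension $s+2$ generates $S^*$. Put $F=(W\otimes\oo_C)/S$. Then $W\subset H^0(F)$ because $h^0(S)=0$, and $h^0(F^*)=0$ because $W^*\subset H^0(S^*)$. Given (\ref{AP}) with $a\geq1$, the kernel of $(W\cap H^0(A))\otimes\oo_C\to A$ is a subsheaf of $S$ of rank $a<s$ and degree at least $-\deg A$. As $S$ is stable, the pair is admissible. If $s=r-1$ then $W=W_0=V$, which gives the last assertion.
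\end{proof}

\section{Admissible pairs and the Clifford index}\label{pairs}

The first part of the next statement is a variant of a lemma of Butler (see \cite{But} and \cite[Lemma 2.1]{Mis}).

\begin{proposition}\label{key}
Let $(F,W)$ be admissible of type $(e,s)$. Put $G=\omega\otimes F^*$ and $h=h^1(F)=h^0(G)$.
\begin{enumerate}
\item If $e\leq2s$, then $h=0$.
\item Suppose that $e-2s<c+\min\{c,2s\}$. Then no line subbundle of $G$ has two independent sections. If moreover $h\geq3$, then
$$e-2s\geq c+\min\{c,\ 2(h-2)\}.$$
\end{enumerate}
In particular, if $e-2s<c$, then $h\leq2$ and the evaluation map $H^0(G)\otimes\oo_C\to G$ is injective.
\end{proposition}

\begin{proof}
(1) If $h>0$, the image of a non-zero map $F\to\omega$ gives a sequence (\ref{AP}) with $P$ special. Thus $p\leq g-1$, and $\deg P\geq2p$ by Clifford's theorem. Admissibility forces $a\leq0$, so $s\leq p\leq g-1$. As $e-2s\leq0$, Lemma \ref{PR} provides another sequence (\ref{AP}), with terms $A'$, $P'$ and with $a'\geq1$. Then $p'\leq g-2$, so $\deg P'\geq2p'$ by Lemma \ref{line}. This contradicts admissibility.

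\smallskip
(2) A line subbundle of $G$ with two independent sections gives a sequence (\ref{AP}) with $h^1(P)\geq2$. By Lemma \ref{line},
$$\deg P-2p\geq c,\qquad p\leq g-2-c .$$
We show that $e-2s\geq2c$, against the hypothesis.

Suppose that $a\geq1$. Since $e-2s=(\deg A-2a)+(\deg P-2p)$, it is enough to prove that $\deg A-2a\geq c$. If $a\leq g-1-c$, this is Lemma \ref{line}. Otherwise $a>p$, and admissibility gives $\deg A/a>\deg P/p\geq 2+c/p$. Hence $\deg A-2a>ac/p\geq c$.

Suppose that $a\leq0$, so that $s\leq p\leq g-2-c$. By the hypothesis and Lemma \ref{PR}, there is a sequence with terms $A'$, $P'$ and with $a'\geq1$. Both $a'$ and $p'$ lie between $1$ and $g-1-c$. Lemma \ref{line}, applied to $A'$ and to $P'$, gives $e-2s\geq2c$.

This proves the first assertion. By Riemann--Roch,
$$\deg G-2(h-2)=e-2(h^0(F)-2)\leq e-2s .$$
So the second assertion is Lemma \ref{PR} applied to $(G,H^0(G))$.
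\end{proof}

\section{Stability of DSB's}\label{positive}

In all the proofs of this section we suppose that the equivalence fails for a $g^r_d$, and we take $(F,W)$ as in Proposition \ref{reduction}. We keep the notation $h=h^1(F)$, and we observe that
\begin{equation}\label{basic}
e-2s\leq \frac{ts}r,\qquad h=h^0(F)-e+2g-2\geq 2g-(e-s).
\end{equation}
If $t\geq1$ we get $e-2s\leq t-1$. Together with $s\leq r-1$, this gives
\begin{equation}\label{hbound}
h\geq 2g-\delta+2 ,
\end{equation}
with equality only if $W=H^0(F)$, $s=r-1$ and $e=d-3$.

\begin{lemma}\label{small}
Suppose that $t\leq1$. The equivalence holds, for stability and for semistability, if $\delta\leq2g$ or $r\leq2g$. It holds for semistability if $(d,r)=(4g+2,2g+1)$.
\end{lemma}

\begin{proof}
By (\ref{basic}) we have $e\leq2s$. So $h=0$ by Proposition \ref{key}, and $s\geq e-s\geq2g$. It follows that $r>2g$ and $\delta\geq\frac rs(e-s)>2g$. For semistability with $t=0$ we have $e<2s$, whence $s\geq2g+1$ and $r\geq2g+2$.
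\end{proof}

\begin{theorem}\label{beyond}
Let $(L,V)$ be a $g^r_d$ with $d-r<2g$ and
$$\frac{r-1}{r}\,(d-2r)<c+\min\{c,\ 2r-2,\ 2(2g-d+r)\}.$$
Then $(L,V)$ is linearly (semi)stable if and only if $M_{V,L}$ is (semi)stable.
\end{theorem}

\begin{proof}
By Lemma \ref{small} we may assume $t\geq2$. Call $\kappa$ the right hand side. By (\ref{basic}),
$$e-2s<\frac{s}{r-1}\,\kappa\leq\min\{\kappa,\ c+2s\}\leq c+\min\{c,2s\}.$$
So Proposition \ref{key}(2) applies. By (\ref{hbound}) we have $h-2\geq2g-\delta\geq1$. Hence $e-2s\geq c+\min\{c,2(2g-\delta)\}\geq\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main}]
Lemma \ref{small} gives cases 3 and 4$'$, and cases 1 and 2 for $t\leq1$. Theorem \ref{beyond} gives case 1 for $2\leq t\leq c$.

Consider case 2 with $t\in\{2,3\}$. Here $r=2g-t$ and $g\geq2t+1$. Since $e-2s<c$, Proposition \ref{key} gives $h\leq2$, so equality holds in (\ref{hbound}). Thus $H^0(F)=V$ and $e=4g-3-t$. The two sections of $\omega\otimes F^*$ are independent at a general point, so they embed $F$ in $\omega^{\oplus2}$, with colength $t-1$.

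A subsheaf of colength one of $\omega^{\oplus2}$ contains a copy of $\omega$. Hence $F$ contains $\omega(-B)$ for an effective divisor $B$ of degree $t-2$. The sections of $\omega(-B)$ form a subspace $U\subsetneq V$ with $\deg L_U\leq 2g-t$ and $\dim U-1=g+1-t$. For $t=2$ and $t=3$ the ratio of these two numbers is, respectively,
$$2<\mu\qquad\text{and}\qquad 2+\frac1{g-2}<2+\frac3{2g-3}=\mu .$$
So $(L,V)$ is not linearly semistable, a contradiction.

In case 4 we may assume $r>2g$. Let $H$ be the hyperelliptic line bundle. The map $V\otimes H^0(H)\to H^0(L\otimes H)$ has a kernel, since $2r+2>2r+3-g$. A non-zero element of the kernel gives a pencil $U\subset V$ with $L_U\cong H$. So no $g^r_{2r}$ is linearly stable, and there is nothing to prove.
\end{proof}

Barja and Stoppino \cite{BS} proved that $(\omega,V)$ is linearly semistable for a general $V$ of codimension at most $c/2$. Case 1 therefore gives the following, which is stated in \cite{MS} for codimension at most two.

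\begin{corollary}
If $V\subset H^0(\omega)$ is a general subspace of codimension at most $\cliff(C)/2$, then $M_{V,\omega}$ is semistable.
\end{corollary}

\begin{proposition}\label{general}
Let $C$ be Brill--Noether general, and let $(L,V)$ be a $g^r_d$ with $d-r\leq g+\min\{r,g/2\}$. Then $(L,V)$ is linearly (semi)stable if and only if $M_{V,L}$ is (semi)stable.
\end{proposition}

\begin{proof}
On $C$, a line bundle with $k+1$ independent sections has degree at least $k+gk/(k+1)$. If there is no sequence (\ref{AP}) with $a\geq1$, then $h^0(\det F)\geq2s+1$ by Lemma \ref{PR}. Therefore
$$\mu\geq \frac es\geq2+\frac{2g}{2s+1}>2+\frac gr ,$$
that is, $\delta>g+r$. If there is such a sequence, then $s\geq2$ and
$$e-s\geq g\left(\frac a{a+1}+\frac p{p+1}\right)\geq g\left(\frac32-\frac1s\right).$$
For $s=2$ the first inequality is strict, because $\deg A>\deg P$ by admissibility. Hence
$$\delta\geq\frac{s+1}s(e-s)\geq g\left(\frac32+\frac{s-2}{2s^2}\right),$$
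and $\delta>3g/2$ for every $s\geq2$. Both conclusions contradict the hypothesis.
\end{proof}

\section{Counterexamples in the non-complete case}\label{negative}

In this section we prove the ``only if'' part of Theorem \ref{main}. We need two lemmas on general bundles. Existence results like the first one are known from \cite{Mer} and \cite{BGMMN}; we prove the form that we use.

\begin{lemma}\label{elementary}
Let $b>m\geq1$. Let $D=x_1+\dots+x_b$ be a general effective divisor, and let $\lambda_1,\dots,\lambda_b$ be general linear forms on $\CC^m$. Let $T$ be the kernel of the map $\oo_C^{\oplus m}\to\bigoplus_i\CC_{x_i}$ given by the $\lambda_i$. Then:
\begin{enumerate}
\item there is an exact sequence $0\to\oo_C(-D)\to T\to\oo_C^{\oplus m-1}\to0$;
\item if $b\leq gm$, then $h^0(T^*)=m$;
\item $T$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $v\in\CC^m$ on which no $\lambda_i$ vanishes. Then $T\cap\oo_Cv=\oo_C(-D)$, and $T$ surjects onto $\oo_C^{\oplus m}/\oo_Cv$.

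\smallskip
(2) Let $R\subset\oo_C^{\oplus q}$ have colength $\ell$, and let $\rho$ be the rank of the map $H^0(\omega)^{\oplus q}\to H^0(\omega\otimes(\oo_C^{\oplus q}/R))$. Riemann--Roch gives
\begin{equation}\label{rho}
h^0(R^*)=q+\ell-\rho .
\end{equation}
These subsheaves form an irreducible Quot scheme of dimension $q\ell$. At its general point $\rho=\min\{\ell,gq\}$, because the functionals $\lambda\otimes\mathrm{ev}_x$ form an irreducible variety spanning the dual of $H^0(\omega)^{\oplus q}$. Now take $R=T$.

\smallskip
(3) A subbundle of $T$ of rank $q$, with $0<q<m$, has the form $R\cap T$ for a subbundle $R\subset\oo_C^{\oplus m}$. Let $\deg R=-\ell$, and let $j$ be the number of indices $i$ such that $\lambda_i$ vanishes on the fibre of $R$ at $x_i$. We must show that
\begin{equation}\label{goal}
\ell+b-j>bq/m ,
\end{equation}
and we may assume $\ell<b$. The projection to some $q$ coordinates embeds $R$ in $\oo_C^{\oplus q}$, with colength $\ell$. In particular $h^0(R)\geq q-\ell$.

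Suppose that $h^0(R)>0$. As any $m$ of the $\lambda_i$ are independent, we have $j\leq m-h^0(R)\leq m-q+\ell$. So the left hand side of (\ref{goal}) is at least $b-m+q>bq/m$.

Suppose that $h^0(R)=0$. Choose $\eta\in H^0(\omega)$ with no zeros on the support of $\oo_C^{\oplus q}/R$. Then $\eta\,\CC^q$ meets $H^0(\omega\otimes R)$ trivially, so $\rho\geq q$, and $h^0(R^*)\leq\ell$ by (\ref{rho}). Since $R^*$ is globally generated and non-trivial, this implies $\ell\geq q+1$. For such $\ell$, the general point of the Quot scheme has $\rho\geq q+1$, hence $h^0(R^*)<\ell$.

Now $R\subset\oo_C^{\oplus m}$ is determined by a point of the Quot scheme and by $m-q$ sections of $R^*$. Thus the subbundles under consideration depend on fewer than $q\ell+(m-q)\ell=m\ell$ parameters. For fixed $R$, the vanishing of $j$ given forms imposes $jq$ conditions. So $jq<m\ell$ for general $\lambda_i$, and $\ell+b-j>jq/m+b-j\geq bq/m$.
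\end{proof}

\begin{lemma}\label{avoid}
Let $Z\subset\picard^\alpha(C)$ be a closed subset with $\dim Z+e-2\alpha\leq2g-2$. Then a general stable bundle of rank two and degree $e$ has no subsheaf isomorphic to a member of $Z$.
\end{lemma}

\begin{proof}
A stable bundle containing $A\in Z$ is a non-split extension of a line bundle by $A(B)$, where $B$ is effective of degree $z$ and $2(\alpha+z)<e$. Such extensions depend on at most
$$\dim Z+z+g+(e-2\alpha-2z+g-1)-1\leq4g-4$$
parameters, while the moduli space has dimension $4g-3$.
\end{proof}

For the rest of the section we fix $(d,r)$ with $t\leq c$ and $\delta\geq2g$. Then $r\geq 2g-c>c$, so $1<\mu<3$. Also $\mu\leq g$, because $\mu>2$ forces $c>0$ and $g\geq3$.

We treat stability and semistability together; the variants for semistability are marked ``resp.''. For stability we exclude case 4 of Theorem \ref{main}, that is $c=t=0$. We call a line bundle $A$ \emph{critical} if $2\leq h^0(A)\leq r$ and
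$$\deg A\leq\mu\,(h^0(A)-1)\qquad(\text{resp. }<).$$
Put $y=gd/\delta=2g-gt/\delta$.

\begin{lemma}\label{critical}
A critical line bundle $A$ is of one of the following types:
\begin{itemize}
\item[(I)] $A$ is non-special and $\deg A\geq y$ (resp.\ $>$);
\item[(II)] $A=\omega(-B)$, with $B\geq0$, $h^0(\oo_C(B))=1$ and $\deg B\leq(g-1)t/\delta$ (resp.\ $<$).
\end{itemize}
\end{lemma}

\begin{proof}
For $h^1(A)=0$ or $1$ this is Riemann--Roch. If $h^1(A)\geq2$, put $a=h^0(A)-1<r$. Then $c\leq\deg A-2a\leq ta/r$. Since $t\leq c$, this forces $c=t=0$ and $\deg A=2a$, which our conventions exclude.
\end{proof}

The following construction is the converse of Proposition \ref{reduction}.

\begin{proposition}\label{construction}
Let $F$ be a globally generated bundle of rank two and degree $e$, with no critical subsheaf. Suppose that $h^0(F)=s+2$, with $1\leq s\leq r-1$ and $e/s\leq\mu$ (resp.\ $<$). Assume one of the following:
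\begin{itemize}
\item[(a)] $h^1(F(-B))=0$ for every effective divisor $B$ of degree two;
\item[(b)] $s=r-1$, $h^1(F)>0$, and the evaluation map of $\omega\otimes F^*$ is injective.
\end{itemize}
Then $C$ has a linearly stable (resp.\ semistable) $g^r_d$ whose DSB is not stable (resp.\ not semistable).
\end{proposition}

\begin{proof}
Put $m=r-s$ and $b=d-e$, so that $b\geq\mu m>m$. Take $D$ and $T$ as in Lemma \ref{elementary}, and put $N=\oo_C(-D)$, $G=\omega\otimes F^*$ and $W=H^0(F)$.

\medskip
{\bf Step 1: construction of the series.}
Let $z\in C$. As $F$ is globally generated, $H^0(G(z))=H^0(G)$. Choose a point $x\neq z$ of $D$. Since $D$ is general, in both cases (a) and (b) we have
$$H^0(G(z-D))\subset H^0(G(z-x))=H^0(G(-x))=0 .$$
So $h^1(F(D-z))=0$ for all $z$, and $F(D)$ is globally generated. A general section of it has no zeros, and gives an exact sequence
\begin{equation}\label{NFL}
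0\longrightarrow N\longrightarrow F\longrightarrow L\longrightarrow0 ,
\end{equation}
where $L$ is a line bundle of degree $d$. The space $W$ injects in $H^0(L)$ and generates $L$.

If $m=1$, take $V=W$. If $m>1$, then (a) holds, so $h^1(F)=0$ and $H^0(L)/W\cong H^1(N)$. The extension in Lemma \ref{elementary}(1) is given by a map $\CC^{m-1}\to H^1(N)$, which is injective because $h^0(T)=0$. We lift it to $H^0(L)$, and take $V=W\oplus\CC^{m-1}$. In both cases $(L,V)$ is a $g^r_d$.

Let $S$ be the kernel of $W\otimes\oo_C\to F$. It is a subbundle of $M_{V,L}$ of rank $s$ and slope $-e/s$, so $M_{V,L}$ is not stable (resp.\ not semistable). The quotient $M_{V,L}/S$ is the kernel of $F\oplus\oo_C^{\oplus m-1}\to L$. Up to sign, this is the pull-back of (\ref{NFL}) along $\oo_C^{\oplus m-1}\to L$. Hence
$$M_{V,L}/S\cong T .$$
In particular, every non-zero subsheaf of $M_{V,L}/S$ has slope at most $-b/m\leq-\mu$.

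\medskip
{\bf Step 2: linear (semi)stability.}
Let $U\subsetneq V$ have dimension $u+1\geq2$. Let $F'\subset F$ be the subsheaf generated by $U_0=U\cap W$, and put
$$S'=M_U\cap S=\ker(U_0\otimes\oo_C\to F').$$
Then $M_U/S'\subset T$. There are three cases.

\smallskip
(1) $S'=0$. Then $M_U\subset T$ has slope at most $-\mu$. If equality holds, then $M_U=T$ by stability of $T$, and $b=\mu m\leq gm$. This is impossible: $M_U^*$ is globally generated, whereas $T^*$ is not, by Lemma \ref{elementary}(2).

\smallskip
(2) $S'\neq0$ and $F'$ has rank one. Then $2\leq h^0(F')\leq s+1\leq r$. As $F'$ is not critical, $S'$ has slope $<-\mu$ (resp.\ $\leq$). Since $M_U/S'\subset T$, the same holds for $M_U$.

\smallskip
(3) $S'\neq0$ and $F'$ has rank two. Put $e'=\deg F'$ and $s'=h^0(F')-2\geq1$, and let $k=e-e'$ and $j=s-s'$. The sheaf $F/F'$ surjects onto $L/L_U$, and $W/U_0$ injects in $V/U$. Therefore
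$$\deg L_U\geq d-k,\qquad r-u\geq j .$$
If $F'=F$, then $\deg L_U=d>\mu u$. Otherwise $j\geq1$, and it is enough to prove that $k<\mu j$.

Suppose that $k\geq\mu j$. Then $e'/s'\leq\mu$ (resp.\ $<$). We have $h^0(F'^*)=0$: otherwise $F'\cong\oo_C\oplus A$, and $A$ would be critical. Since $F'$ has no critical subsheaf, $(F',H^0(F'))$ is admissible of type $(e',s')$. By Riemann--Roch,
$$h^1(F')-h^1(F)=k-j\geq(\mu-1)j>0 .$$
If $\mu\leq2$, this contradicts Proposition \ref{key}(1).

If $\mu>2$, then $k-j>j\geq1$. On the other hand $e'-2s'\leq ts'/r<c$, so $h^1(F')\leq2$ by Proposition \ref{key}. It follows that $h^1(F)=0$, $h^1(F')=2$, $j=1$ and $k=3$; in particular (a) holds. Choose $F'\subset F''\subset F$ with $F/F''$ of length two. Then $F''$ contains $F(-B)$ for an effective divisor $B$ of degree two. So $h^1(F'')=0$ and $h^1(F')\leq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{main}]
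The pairs $(d,r)$ that are not listed in the theorem fall into three cases. In each of them we find a bundle $F$ as in Proposition \ref{construction}.

\medskip
{\bf Case A:} \emph{$\delta\geq2g+2$, or $\delta=2g+1$ and $t\leq0$.}
Let $e$ be the least integer with $e\geq2y$ (resp.\ $>$), and let $F$ be a general stable bundle of rank two and degree $e$.

If $t\leq0$, then $e\geq4g$. If $t>0$, then $g\geq3$ and $e>4g-c$. In both cases $e\geq2g+4$. So Lemma \ref{avoid} applies to $\omega\otimes F^*$ and to the two-dimensional family of the bundles $\oo_C(-B)$, with $B$ effective of degree two. By Serre duality it gives (a). Hence $F$ is non-special and globally generated, and $s=e-2g$.

The inequality $e/s\leq\mu$ (resp.\ $<$) is equivalent to $e\geq2y$ (resp.\ $>$), so it holds. Since $2y=2g+2gr/\delta$, the inequality $s\leq r-1$ is equivalent to
$$(\delta-2g)(r-1)\geq2g\qquad(\text{resp. }>).$$
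If $\delta\geq2g+2$, this holds strictly, because $r-1\geq2g+1-c>g$. If $\delta=2g+1$ and $t\leq0$, then $r\geq2g+1$. So it holds strictly except for $(d,r)=(4g+2,2g+1)$. There it is an equality, and this pair is not considered for semistability.

A critical subsheaf of type (I) would have degree at least $e/2$, contradicting the stability of $F$. Type (II) occurs only if $t>0$, or if $t=0$ and we are dealing with stability. In both situations $c>0$, so $g\geq3$. Put $\beta=\deg B$. If $t=0$, then $\beta=0$ and $e=4g$. If $t>0$, then $e\leq2y+1$ and $\beta<gt/\delta$. Either way $e+2\beta\leq4g$, and $\beta\leq t/2\leq(g-1)/4$, so that $\beta\leq2g-6$. Therefore
$$\beta+e-2(2g-2-\beta)\leq\beta+4\leq2g-2 ,$$
and Lemma \ref{avoid} shows that $F$ contains no $\omega(-B)$ with $\deg B=\beta$.

\medskip
{\bf Case B:} \emph{$\delta=2g+1$ and $t\geq2$.}
Here $g\geq5$ and $r=2g+1-t$. Let $A_0$ be a general line bundle of degree $2g+1-t$. This degree exceeds $g$, so $A_0$ is non-special and globally generated. Take a general extension
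$$0\longrightarrow A_0\longrightarrow F\longrightarrow\omega\longrightarrow0 .$$
Then $F$ is globally generated, $h^1(F)=1$, $s=r-1$ and $e=d-3$. So (b) holds, and $e/s<\mu$ because $\mu<3$.

A bundle of type (I) has no non-zero map to $\omega$, being non-special. It has none to $A_0$, since $y>2g-t/2\geq\deg A_0$.

For type (II), $\beta=\deg B$ satisfies $2\beta\leq t-1$. A non-zero map $\omega(-B)\to A_0$ would give $A_0\cong\omega(B'-B)$, with $B'$ effective of degree $3-t+\beta$. Such bundles depend on at most $3-t+2\beta\leq2<g$ parameters, so $A_0$ is not one of them. Thus an inclusion $\omega(-B)\subset F$ would lift the natural map $\omega(-B)\to\omega$. The class of the extension would then lie in the kernel of
$$H^1(A_0\otimes\omega^{-1})\longrightarrow H^1(A_0\otimes\omega^{-1}(B)).$$
As $B$ varies, these kernels sweep out a set of dimension at most $2\beta\leq t-1$. But $h^1(A_0\otimes\omega^{-1})\geq g+t-4>t-1$, so a general extension avoids them.

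\medskip
{\bf Case C:} \emph{$\delta=2g$ and $t\geq4$.}
Here $r=2g-t$. Let $T_0\subset\oo_C^{\oplus2}$ and $D_0$ be given by Lemma \ref{elementary} with $m=2$ and $b=t-1$. Put $F=\omega\otimes T_0$. Then $F$ is stable and $h^1(F)=h^0(T_0^*)=2$, so $e=d-3$ and $s=r-1$. Again (b) holds and $e/s<\mu$.

For $z\in C$, the divisor $D_0+z$ has degree $t\leq c$, so it does not move, by Lemma \ref{line}. As $T_0^*\subset\oo_C(D_0)^{\oplus2}$, we get $h^1(F(-z))=h^0(T_0^*(z))=2$. So $F$ is globally generated.

Type (I) is excluded by the stability of $F$, since $y=2g-t/2>e/2$. A subsheaf of type (II) gives a non-zero map $\oo_C(-B)\to T_0\subset\oo_C^{\oplus2}$. As $B$ does not move, this map is the equation of $B$ times a constant vector. At most one of the forms $\lambda_i$ vanishes on that vector, so $B$ contains at least $t-2$ points of $D_0$. This contradicts $\deg B<t/2\leq t-2$.
\end{proof}

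\begin{example}\label{first}
On any curve, let $F$ be a general stable bundle of rank two and degree $4g+1$. Let $L$ be the cokernel of a general map $\oo_C(-x_1-x_2)\to F$, where $x_1,x_2$ are general points, and let $V=H^0(F)$. This is Case A for $(d,r)=(4g+3,2g+2)$. The series is linearly stable, while $M_{V,L}$ has a subbundle of slope
$$-\frac{4g+1}{2g+1}>-\frac{4g+3}{2g+2}.$$
Here $d<2r$ and $\codim V=g+1\leq(d-2g)/2$.
\end{example}

\section{Counterexamples in the complete case}\label{completesec}

We now take curves in a flag variety, where the rank two bundle is provided by the universal quotient. We use three known results.
\begin{itemize}
\item[-] The Noether--Lefschetz theorem \cite{RS}: if $H$ is very ample on a smooth projective threefold $Z$ and $K_Z+H$ is globally generated, then $\picard(Z)\cong\picard(X)$ for a very general $X\in|H|$.
\item[-] Bogomolov's inequality: a bundle of rank two on a smooth projective surface with $c_1^2>4c_2$ is slope unstable for any polarization. We apply it to pencils on curves as in \cite{Laz}.
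\item[-] The inequalities $\gamma-3\leq\cliff(C)\leq\gamma-2$ of \cite{CM}.
\end{itemize}

\begin{theorem}\label{complete}
Let $r\geq2$ and $\varepsilon>0$. There are curves $C$ of arbitrarily large Clifford index carrying a complete, linearly stable $g^r_d$ such that $M_L$ is not semistable and
$d<\left(\frac r{r-1}+\varepsilon\right)\cliff(C)$.
\end{theorem}

\begin{proof}
If $r\geq3$, we may assume that $\frac r{r-1}+\varepsilon<\frac r{r-2}$. Let $V$ be a vector space of dimension $r+1$. Let $Y$ be the flag variety, of dimension $n=2r-1$, with universal quotients
$$V\otimes\oo_Y\twoheadrightarrow\cF\twoheadrightarrow\cL$$
of ranks two and one, and put $\cA=\det\cF$. The bundles $\cL$ and $\cA$ are the pull-backs of the hyperplane classes of $\pr^r$ and of the Grassmannian, and they form a basis of $\picard(Y)$. A class $i\cL+j\cA$ is ample if $i,j>0$, and effective only if $i,j\geq0$. Moreover $H^0(\cL)=V$.

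\medskip
{\bf Step 1: the polarization.}
For $H=\cA+\tau\cL$ with $\tau>0$, consider the ratio
$$\theta=\frac{\cL\cdot H^{n-1}}{\cA\cdot H^{n-1}} .$$
It tends to $\infty$ as $\tau\to0$, since $\cA^n=0$ and $\cL\cdot\cA^{n-1}=1$. It tends to $0$ as $\tau\to\infty$, since $\cL^{r+1}=0$ and $\cL^r\cdot\cA^{r-1}=1$. So there is a very ample $H$ with
$$\frac r{r-1}<\theta<\frac r{r-1}+\varepsilon .$$

\medskip
{\bf Step 2: the surface.}
Let $\Sigma$ be the set of the classes $D\in\picard(Y)$ with
$$D^2\cdot H^{n-2}\geq0,\qquad 0\leq D\cdot H^{n-1}\leq\cA\cdot H^{n-1}.$$
It is finite by the Hodge index theorem. Let $X$ be the intersection of $n-2$ very general members of $|kH|$. For $k\gg0$, the smooth surface $X$ has the following properties.
\begin{itemize}
\item[(i)] $\picard(X)=\picard(Y)$. This follows from the Lefschetz and Noether--Lefschetz theorems.
\item[(ii)] $H^0(Y,D)=H^0(X,D)$ for $D\in\Sigma\cup\{\cL\}$. This follows from the Koszul resolution, since $H^i(Y,D-jkH)=0$ for $i<n$ and $j\geq1$.
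\item[(iii)] The map $X\to\pr^r$ is finite. Indeed, containing a given subvariety of positive dimension imposes at least $k+1>r$ conditions on $|kH|$. So each successive hypersurface lowers the dimension of all the positive-dimensional fibres over $\pr^r$. The fibres of $Y$ have dimension $r-1\leq n-2$.
\end{itemize}

{\bf Claim:} if $D$ is a divisor on $X$ with $h^0(D)\geq2$, then $D\cdot H\geq\cA\cdot H$.

\noindent
We may replace $D$ by its moving part, so that $D\neq0$ and $D^2\geq0$. If the claim fails, then $D\in\Sigma$ by (i). By (ii), $D=i\cL+j\cA$ with $i,j\geq0$ not both zero. Since $\cL\cdot H=\theta\,\cA\cdot H>\cA\cdot H$, we get $D\cdot H\geq\cA\cdot H$, a contradiction.

\medskip
{\bf Step 3: the curve and its gonality.}
Let $C\subset X$ be a smooth member of $|mH|$, with $m\gg0$. Put $L=\cL|_C$, $d=\cL\cdot C$ and $e=\cA\cdot C$. Then $d=\theta e$, and $H^0(L)=V$ by (ii) and Serre vanishing. The kernel of $V\otimes\oo_C\to\cF|_C$ is a subbundle of $M_L$ of slope $-e/(r-1)>-d/r$. So $M_L$ is not semistable.

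Let $P$ be a line bundle on $C$ computing the gonality, and let $\cE$ be the kernel of the evaluation map $\oo_X^{\oplus2}\to P$. It is locally free, with $c_1=-C$ and $c_2=\gamma$. Since $\gamma\leq d$, and $d$ grows linearly in $m$, we have $C^2>4\gamma$. By Bogomolov's inequality there is an exact sequence
$$0\longrightarrow\oo_X(-D)\longrightarrow\cE\longrightarrow\mathcal I_\xi(D-C)\longrightarrow0 ,$$
with $\xi$ finite and $D\cdot C<C^2/2$.

The map $\oo_X(-D)\to\oo_X^{\oplus2}$ gives two sections of $\oo_X(D)$. If they were dependent, this map would factor through $\cE\cap\oo_Xv=\oo_X(-C)$ for some constant vector $v$, and we would have $D\cdot C\geq C^2$. So $h^0(D)\geq2$, and $D\cdot C\geq e$ by the claim. Computing $c_2(\cE)$ and using the Hodge index theorem, we obtain
$$\gamma\ \geq\ D\cdot C-D^2\ \geq\ D\cdot C-\frac{(D\cdot C)^2}{C^2}\ \geq\ e-\frac{e^2}{C^2} .$$
The last step holds because $x-x^2/C^2$ is increasing for $x\leq C^2/2$. The number $e^2/C^2$ does not depend on $m$. Hence, for $m\gg0$, the Clifford index is arbitrarily large and
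\begin{equation}\label{ratio}
d<\left(\frac r{r-1}+\varepsilon\right)\cliff(C)<\left(\frac r{r-1}+\varepsilon\right)\gamma .
\end{equation}

{\bf Step 4: linear stability.}
Let $U\subsetneq V$ have dimension $u+1\geq2$. If $u\leq r-2$, then by (\ref{ratio}) and the choice of $\varepsilon$,
$$\frac{\deg L_U}u\geq\frac\gamma{r-2}>\frac dr .$$
If $u=r-1$, the base scheme of $U$ on $C$ is contained in a fibre of $X\to\pr^r$. By (iii), its length is bounded by a constant $\ell$ independent of $m$. So $\deg L_U\geq d-\ell>(r-1)d/r$ for $m\gg0$.
\end{proof}

\begin{remark}
Theorem \ref{main} is exact throughout the range (\ref{cliffbound}). Outside that range, Theorem \ref{complete} shows that Theorem \ref{beyond} is asymptotically optimal when $r$ is fixed and the Clifford index grows. We do not know whether Theorem \ref{beyond} is optimal when $r$ is large compared with the Clifford index.
\end{remark}

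\begin{thebibliography}{BGMMN07}

\bibitem[BGMMN07]{BGMMN}
S.~Bradlow, O.~Garc\'ia-Prada, V.~Mercat, V.~Mu\~noz, and P.~E. Newstead, \emph{On the geometry of moduli spaces of coherent systems on algebraic curves}, Internat. J. Math. \textbf{18} (2007), 411--453.

\bibitem[BO25]{BO}
A.~Bajravani and A.~Ortega, \emph{Linear stability and rank two Clifford indices of algebraic curves with applications}, e-print \texttt{arXiv:2509.06149}.

\bibitem[BS08]{BS}
M.~A. Barja and L.~Stoppino, \emph{Linear stability of projected canonical curves with applications to the slope of fibred surfaces}, J. Math. Soc. Japan \textbf{60} (2008), 171--192.

\bibitem[But94]{But}
D.~C. Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. \textbf{39} (1994), 1--34.

\bibitem[CH25]{CH}
A.~Castorena and G.~H. Hitching, \emph{Geometry of linearly stable coherent systems over curves}, e-print \texttt{arXiv:2509.11244}.

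\bibitem[CHL23]{CHL}
A.~Castorena, G.~H. Hitching, and E.~Luna, \emph{Linear stability of coherent systems and applications to Butler's conjecture}, e-print \texttt{arXiv:2312.09309}.

\bibitem[CM91]{CM}
M.~Coppens and G.~Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. \textbf{78} (1991), 193--212.

\bibitem[CMT22]{CMT}
A.~Castorena, E.~C. Mistretta, and H.~Torres-L\'opez, \emph{On linear stability and syzygy stability}, Abh. Math. Semin. Univ. Hambg. \textbf{92} (2022), 91--103.

\bibitem[CT17]{CT}
A.~Castorena and H.~Torres-L\'opez, \emph{Linear stability and stability of Lazarsfeld--Mukai bundles}, e-print \texttt{arXiv:1705.06829}.

\bibitem[Laz97]{Laz}
R.~Lazarsfeld, \emph{Lectures on linear series}, Complex algebraic geometry (Park City, 1993), IAS/Park City Math. Ser., vol.~3, Amer. Math. Soc., 1997, pp.~161--219.

\bibitem[LN10]{LN}
H.~Lange and P.~E. Newstead, \emph{Clifford indices for vector bundles on curves}, Affine flag manifolds and principal bundles, Birkh\"auser, 2010; \texttt{arXiv:0811.4680}.

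\bibitem[Lun26]{Luna}
E.~Luna, \emph{An answer for a Mistretta--Stoppino's conjecture}, e-print \texttt{arXiv:2608.16809}.

\bibitem[Mer99]{Mer}
V.~Mercat, \emph{Le probl\`eme de Brill--Noether pour des fibr\'es stables de petite pente}, J. Reine Angew. Math. \textbf{506} (1999), 1--41.

\bibitem[Mis08]{Mis}
E.~C. Mistretta, \emph{Stability of line bundle transforms on curves with respect to low codimensional subspaces}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 172--182.

\bibitem[MS12]{MS}
E.~C. Mistretta and L.~Stoppino, \emph{Linear series on curves: stability and Clifford index}, Internat. J. Math. \textbf{23} (2012), 1250121; \texttt{arXiv:1111.0304}.

\bibitem[Mum77]{Mum}
D.~Mumford, \emph{Stability of projective varieties}, Enseignement Math. (2) \textbf{23} (1977), 39--110.

\bibitem[PR88]{PR}
K.~Paranjape and S.~Ramanan, \emph{On the canonical ring of a curve}, Algebraic geometry and commutative algebra, Vol.~II, Kinokuniya, Tokyo, 1988, pp.~503--516.

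\bibitem[RS09]{RS}
G.~V. Ravindra and V.~Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra \textbf{322} (2009), 3373--3391.

\end{thebibliography}

\end{document}
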